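\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\rH}{\mathrm H}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
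\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pr}{pr}

\title[A categorical Torelli theorem]{A categorical Torelli theorem for varieties with ample or anti-ample canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Gorenstein projective variety over an arbitrary field. Suppose that $\cO_X$ is exceptional and that $K_X$ or $-K_X$ is ample and satisfies Kodaira vanishing. We reconstruct $X$, functorially and equivariantly, from the orthogonal to $\cO_X$, with no Fourier--Mukai hypothesis. Among Fano varieties of dimension at most two we treat the smooth del Pezzo surfaces of degree at most $8$; in degree $9$ the statement is false. When $K_X$ or $-K_X$ is only big and semi-ample, the orthogonal still determines the whole category of perfect complexes. These results extend a theorem of Elagin on quartic del Pezzo surfaces.
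\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondal and Orlov~\cite{BO} showed that the derived category determines a smooth projective variety with ample or anti-ample canonical class. Ballard~\cite{Ba} extended this to Gorenstein varieties. If $\cO_X$ is exceptional, there is a semi-orthogonal decomposition
$$\Perf X=\langle \bA_X,\cO_X\rangle,\qquad \bA_X=\cO_X^\perp,$$
and one can ask for more:
\begin{quote}
Does every equivalence $\bA_X\to\bA_Y$ give rise to an isomorphism $X\to Y$, in a way compatible with composition?
\end{quote}
Existence of an isomorphism is a case of the categorical Torelli problem. That problem has been studied one family at a time: for hypersurfaces in~\cite{HR,Pi,LZ}, for Fano threefolds in~\cite{JLZ,FLZ}, and for Enriques surfaces in~\cite{LNSZ}; see~\cite{PS} for a survey.

The work closest to ours is Elagin's~\cite{El}. He answers the full question for smooth quartic del Pezzo surfaces over algebraically closed fields of characteristic $\ne2$. He deduces a Torelli theorem for these surfaces over perfect fields of characteristic $\neq 2$, for equivalences of Fourier--Mukai type. His proof rests on a description of $\bA_X$ by a weighted projective line.

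We answer the question on both sides of the Bondal--Orlov theorem. Let $X$ be a Gorenstein projective variety of dimension $n\ge2$ with $\cO_X$ exceptional. Consider the following condition on a line bundle $L$:
\begin{equation}\label{star}
\begin{gathered}
L\text{ is big},\qquad L^j\text{ is globally generated for all }j\gg0,\\
\rH^i(X,L^{-j})=0\quad\text{for } i<n,\ j\ge1.
\end{gathered}
\end{equation}
We say that $X$ has \emph{positive type} if $\omega_X$ satisfies~\eqref{star}. We say that it has \emph{negative type} if $\omega_X^{-1}$ satisfies~\eqref{star} and, when $n=2$, $X$ is a smooth del Pezzo surface of degree at most $8$.

In characteristic zero, \eqref{star} holds whenever $L=\omega_X^{\pm1}$ is nef and big and $X$ has canonical singularities, by the base point free and Kawamata--Viehweg theorems. In every characteristic it holds for smooth del Pezzo surfaces, and for Fano complete intersections with arbitrary singularities.

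Following~\cite{AM,El}, call a functor \emph{heavily separable} if its maps on sets of morphisms have left inverses that respect composition.

\begin{theoremintro}\label{thA}
Let $\kk$ be any field and $G$ any group. Consider either the varieties of positive type with $\omega$ ample, or the varieties of negative type with $\omega^{-1}$ ample. The functor $X\mapsto\bA_X$, from such varieties with a $G$-action and $G$-isomorphisms to triangulated categories with a $G$-action and $G$-equivalences, is heavily separable. The left inverses take $\kk$-linear equivalences to isomorphisms over $\kk$.
\end{theoremintro}

For quartic del Pezzo surfaces over an algebraically closed field of characteristic $\neq 2$ this is~\cite[Theorem A]{El}. We can also say what the equivalences are. Write $\sS$ for the Serre functor of $\bA_Y$.

\begin{theoremintro}\label{thB}
Let $X,Y$ belong to one of the two classes of Theorem~\ref{thA}, and let $\Phi\colon\bA_X\to\bA_Y$ be any exact $\kk$-linear equivalence. There are an isomorphism $f\colon X\to Y$ over $\kk$ and integers $a,b$ such that $\Phi(F)\cong\sS^af_*(F)[b]$ for all $F\in\bA_X$. If $\Phi$ comes from a dg functor, then $\Phi\cong\sS^af_*[b]$ as functors.
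\end{theoremintro}

Without ampleness one cannot expect an isomorphism, because of flops. The following statement replaces it.

\begin{theoremintro}\label{thC}
Let $X,Y$ be varieties of the same type over any field $\kk$. Then $\bA_X$ and $\bA_Y$ are $\kk$-linearly equivalent if and only if there is a $\kk$-linear equivalence $\Perf X\to\Perf Y$ taking $\cO_X$ to $\cO_Y$. In that case $X$ and $Y$ have isomorphic canonical (respectively anticanonical) rings, and so are birational.
\end{theoremintro}

Thus every complex minimal model of general type with exceptional structure sheaf, and every complex weak Fano manifold of dimension at least three, is determined up to derived and birational equivalence by $\cO^\perp$.

All three theorems fail for del Pezzo surfaces of degree $9$ (Remark~\ref{SB}). We do not treat singular del Pezzo surfaces, and we do not compare varieties of different types. We do not know how far Theorem~\ref{thC} extends beyond~\eqref{star}.

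\medskip
The category $\Perf X$ is glued from $\bA_X$ and $\cO_X$ along an object $P_X\in\bA_X$. The main step, Theorem~\ref{key}, says that every equivalence preserves this object up to shifts and powers of the Serre functor. Gluing objects are used for reconstruction in~\cite{LNSZ,JLZ,FLZ}.

For positive type we study the top cohomological degree of $\RHom(N,\sS^jN)$ for large $j$, where $N=\Phi(P_X)$. For negative type, $P_X$ is the residue field in Orlov's graded singularity category~\cite{Or} of the anticanonical ring. We match the first generators and a first relation of the two rings inside the algebra of natural transformations from the identity to powers of the inverse Serre functor. This algebra has been used for hypersurfaces in~\cite{HR,Pi,LZ}. The relation defines a deformation of $N$, which is trivial because $N$ is rigid, and a trivialisation singles out a module representing $N$. The idea of deriving a splitting from rigidity is suggested by Kempf's criterion for vector bundles~\cite{Ke}.

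Section~\ref{prelim} contains preliminaries and Section~\ref{gluing} proves Theorem~\ref{key}. Theorems~\ref{thA}--\ref{thC} are deduced in Section~\ref{main}.

\subsection{Conventions}
Varieties are geometrically integral. Functors are exact, and ``dg functor'' means quasi-functor. In Theorem~\ref{thA}, isomorphisms and equivalences may be semilinear over an automorphism of $\kk$. The additive equivalences allowed in~\cite{El} are all semilinear, since the centre of the category of sheaves on a weighted projective line is $\kk$. Elsewhere everything is $\kk$-linear.

Graded complexes have a cohomological \emph{degree} $i$ and an internal \emph{weight} $j$. We write $V^i_j$ for the component of bidegree $(i,j)$, and $V(1)_j=V_{j+1}$. Brackets are graded commutators, and $\sim$ means ``homotopic''.

\section{Preliminaries}\label{prelim}

Throughout this section $X$ is a variety of positive or negative type, of dimension $n$.

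\subsection{The orthogonal to the structure sheaf}
The left adjoint to the inclusion of $\bA_X$ is $\pr F=\Cone(R\Gamma(F)\otimes\cO\to F)$, and
\begin{equation}\label{hompr}
\RHom(\pr F,\pr F')=\Cone\bigl(\RHom(F,\cO)\otimes R\Gamma(F')\to\RHom(F,F')\bigr).
\end{equation}
The Serre functor of $\bA_X$ is $\sS=\sR^{-1}[n]$, where $\sR=\pr(-\otimes\omega^{-1})$. Put
$$P_X=\pr(\omega[n])=\Cone(\cO\to\omega[n]).$$
Then $\End P_X=\kk$ by~\eqref{hompr}. For $F\in\bA_X$ we have $\RHom(F,\omega)=0$, so $\RHom(F,\cO)=\RHom(F,P_X[-1])$. Hence $\Perf X$ is the gluing of $\bA_X$ and $\Perf\kk$ along the dg module represented by $P_X[-1]$.

Choose an ample line bundle $L$ satisfying~\eqref{star}, taking $L=\omega^{\pm1}$ if that bundle is ample. By~\eqref{hompr}, the functor $\pr$ is fully faithful on the objects $L^{-j}$, $j\ge1$, and their images have no negative Ext groups. Let $\cL_X\subset\bA_X$ be the full subcategory formed by these images.

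\begin{lemma}\label{dg}
For every equivalence $\Phi\colon\bA_X\to\bA_Y$ there is a dg equivalence $\Phi'$ such that $\Phi'|_{\cL_X}\cong\Phi|_{\cL_X}$ and $\Phi'(F)\cong\Phi(F)$ for all $F$.
\end{lemma}
\begin{proof}
By~\cite[Theorem 6.4]{LO}, this conclusion holds for an equivalence whose source is the category of compact objects in a quotient $D(\cL)/\mathcal N$. The hypotheses are that $\cL$ is a small linear category, $\mathcal N$ is generated by compact objects, and the images of the representable modules have no negative Ext groups.

Take $\cL=\cL_X$. The category $D_{qc}(X)$ is the quotient of $D(\cL)$ by the subcategory generated by Koszul complexes, and $\cO\oplus\cO[1]$ is the image of a compact object. Adding that object to the generators of $\mathcal N$ gives a quotient whose compact objects form $\bA_X$.
\end{proof}

\subsection{Lifts to graded modules}
We need a variant of Orlov's construction~\cite{Or}. Let $A=\kk\oplus\bigoplus_{j\ge1}R\Gamma(\omega^{-j})$, a graded dg algebra. For $F\in\Perf X$ let $\Gamma_*F=\bigoplus_{j\in\Z}R\Gamma(F\otimes\omega^{-j})$.

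Let $\bD$ be the dg category of triples $M=(F,V,\phi)$. Here $F\in\Perf X$, and $V$ is a graded dg $A$-module which has finite-dimensional cohomology in each weight and is acyclic in weights $\ll0$. The map $\phi\colon V\to\Gamma_*F$ is a quasi-isomorphism in weights $\gg0$. Put $W=\Cone\phi$. Morphisms are given by the homotopy fibre product, so there is a triangle
\begin{equation}\label{tri}
\RHom(M,M')\to\RHom(F,F')\to\RHom_A(V,W').
\end{equation}
The twist is $M(1)=(F\otimes\omega^{-1},V(1))$. We write $U=(\cO,A)$ and $\kk=(0,\kk)$. For $F\in\bA_X$ we write $M_F=(F,\Gamma_{\ge0}F)$. Let $\mathbf U\subset\bD$ be the triangulated subcategory generated by the $U(l)$, $l\in\Z$.

\begin{lemma}\label{lift}
The functor $F\mapsto M_F$ is a dg equivalence $\bA_X\to\bD/\mathbf U$. It takes $\sR$ to $(1)$ and $P_X$ to $\kk$. If $M,M'$ are \emph{lifts} of $N,N'\in\bA_X$, meaning that they represent these objects in the quotient, then
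$$\RHom(\sR^jN,N')=\RHom(M(j),M')\qquad\text{for }j\gg0.$$
\end{lemma}
\begin{proof}
Serre duality identifies the module $W$ of $U$ with $A^*(1)[-n]$. So~\eqref{tri} gives
$$\RHom(U(l),M)=V_{-l},\qquad \RHom(M,U(l))=W_{-l-1}^*[-n].$$
In particular $\RHom(U(l),U(l'))=0$ for $l>l'$. Suppose that $M$ is left orthogonal to $U(l)$ for $l<l_0$ and that $M'$ is right orthogonal to $U(l)$ for $l\ge l_0$. Dividing first by the objects with $l\geq l_0$ and then by the others, we see that $\RHom(M,M')$ is unchanged in the quotient.

This applies to $M_F,M_{F'}$ with $l_0=0$, and the last term of~\eqref{tri} vanishes for them. So the functor is fully faithful. It also applies to $M(j),M'$ for $j\gg0$. Next,
\begin{equation}\label{rot}
M_{\sR F}=\Cone\bigl(R\Gamma(F\otimes\omega^{-1})\otimes U\to M_F(1)\bigr).
\end{equation}
The object $(\omega[n],\Gamma_{\ge0})$ is an extension of $\kk$ by $U(-1)[n]$, and it is isomorphic to $M_{P_X}$ modulo $U$. Finally, $\bD$ is generated by $U$, the $M_F$ and the $\kk(l)$, so the functor is essentially surjective.
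\end{proof}

\subsection{Anticanonical rings}
Let $X$ have negative type, and let $\kk$ be algebraically closed. Then $A$ is the anticanonical ring, a finitely generated domain. Semi-ampleness gives $\RHom_A(\kk,\Gamma_*F)=0$, whence $\RHom_A(\kk,A)=\kk(1)[-n-1]$. So $A$ is Gorenstein of dimension $n+1$.

The same vanishing shows that $M\mapsto V$ is fully faithful on the subcategory generated by the $U(l)$ and $\kk(l)$. Let $\bC_X\subset\bA_X$ be the thick subcategory generated by the $\sR^lP_X$. It is therefore identified with the thick subcategory generated by the $\kk(l)$ in the graded singularity category of $A$. We represent its objects by complete resolutions, that is, by acyclic complexes of finitely generated graded free modules~\cite{Bu}. This is a Krull--Schmidt category.

Let $a_1,a_2,\dots$ be minimal generators of $A$, of weights $w_1\le w_2\le\cdots$. There are at least $n+2$ of them. Put
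$$\sigma_p=w_1+\dots+w_p,\qquad s_A=\sigma_{n+1}-1,$$
and let $d_A$ be the least weight of a relation. If $A$ is a hypersurface ring, then $d_A=\sigma_{n+2}-1$, and $(d_A)\cong[2]$ on $\bC_X$ by~\cite{Ei}. Consider the bigraded algebra $E$ with $E^i_j=\Hom(P_X,\sR^jP_X[i])$.

\begin{lemma}\label{tate}
\begin{enumerate}
\item $E^i_j\cong\Ext^i_A(\kk,\kk)_j\oplus\Tor^A_{n-i}(\kk,\kk)_{j+1}$. The group $\Tor^A_p(\kk,\kk)$ vanishes in weights $<p$. For $p\le n+1$ it also vanishes in weights $<\min(\sigma_p,d_A+p-2)$.
\item If an element of $E$ of non-zero bidegree is invertible, then $A$ is a hypersurface ring.
\item Suppose $A$ is not a hypersurface ring. If $\phi\in E$ has positive weight and $u\in E^2_{-j}$ with $j\ge2$, then $\phi u^q=0$ for $q\gg0$.
\end{enumerate}
\end{lemma}
Compare~\cite{AV}, where the splitting used for (3) is obtained under a depth hypothesis.
\begin{proof}
Let $\Theta$ be the acyclic closure of $\kk$ over $A$. This commutative dg algebra is the minimal resolution of $\kk$, and the classes of its $A$-linear chain derivations generate $\Ext_A(\kk,\kk)$ \cite[Theorems 6.3.5, 10.2.1]{Av}. Choose a cycle $z\in\Theta^\vee=\Hom_A(\Theta,A)$ of bidegree $(n+1,-1)$ that generates the cohomology. For weight reasons $z\in A_+\Theta^\vee$. So the map $\theta\mapsto\theta z$ makes $\Theta\oplus\Theta^\vee(-1)[n]$ a minimal complete resolution of $\kk$. Applying $\Hom_A(-,\kk)$ gives the decomposition in (1). The last vanishing holds because a variable of $\Theta$ of homological degree $q\ge2$ has weight at least $d_A+q-2$.

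An element as in (2) has non-zero degree, because $E^0$ is finite-dimensional. So $\kk$ has bounded Betti numbers, and $A$ is a hypersurface ring \cite[Remarks 8.1.1]{Av}.

For (3), let $\partial$ be a chain derivation of $\Theta$ of positive degree. It acts on $\Theta^\vee$, and $\partial z$ is the boundary of some $z'$. Adding the term $\theta\mapsto\pm\theta z'$ extends $\partial$ to the complete resolution. If $z'\notin A_+\Theta^\vee$, then $\phi\partial$ is a non-zero element of $E^0_0=\kk$ for some $\phi\in E$, contrary to (2). Hence the decomposition in (1) is one of right $\Ext_A(\kk,\kk)$-modules. Now $u$ lies in the first summand and $\phi$ in the second, which vanishes in degrees $>n$.
\end{proof}

\begin{lemma}\label{num}
Let $n\ge3$.
\begin{enumerate}
\item If $d_A\ge\sigma_n$, then $w_{n+1}\le\sigma_n-2$.
\item If $A$ is not a hypersurface ring and $d_A\ge s_A$, then $w_{n+2}<s_A$, and every generator of weight $<d_A$ has weight $<s_A$.
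\end{enumerate}
\end{lemma}
\begin{proof}
For $j\ge0$ we have $\dim A_j=\chi(\omega^{-j})$. So the Hilbert series of $A$ is $h(t)/(1-t)^{n+1}$, where $h$ is a palindromic polynomial of degree $n$ with $h(1)=(-K_X)^n>0$. Let $g_p$ be the product of this series with $\prod_{i\le p}(1-t^{w_i})$. Below degree $d_A$, its coefficients count monomials in the $a_i$ with $i>p$.

(1) The polynomial $(1-t)g_n$ is palindromic of degree $\sigma_n\ge3$ and is positive at $t=1$. If $w_{n+1}>\sigma_n/2$, it equals $1-t-t^{\sigma_n-1}+t^{\sigma_n}$, which vanishes at $1$. So $w_{n+1}\le\lfloor\sigma_n/2\rfloor\le\sigma_n-2$.

(2) The polynomial $g_{n+1}$ is palindromic of degree $s=s_A\ge3$. Suppose that $w_{n+2}\ge s$. Then $g_{n+1}=1+t^s$, so $h(1)w_1\cdots w_{n+1}=2$. Hence $(h(1),\dim A_1)$ is $(2,n+1)$ or $(1,n)$. In both cases the polarised variety $(\Proj A,\cO(1))$ has $\Delta$-genus $n+h(1)-\dim A_1=1$. By Fujita's inequality $\dim\mathrm{Bs}|\cO(1)|<\Delta$ \cite{Fu}, the Koszul complex $\mathcal K$ of $a_1,\dots,a_{n+1}$ on $\Proj A$ has finite support.

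The hypercohomology spectral sequence of $\mathcal K(1)$ has two rows. One is the Koszul complex of $A$ in weight $1$, and the other is dual to that complex in weight $s-1$. Both are exact, since $A$ agrees with $\kk[a_1,\dots,a_{n+1}]$ in weights $<s$. So $\mathcal K$ is acyclic. Thus $a_1,\dots,a_{n+1}$ is a regular sequence with a quotient of length $2$, and $A$ is a hypersurface ring. This contradiction shows that $w_{n+2}<s$.

A generator of weight $w$ with $s\le w<d_A$ contributes to $g_{n+1}$, so $w=s$. By symmetry there is a monomial of weight $s-w_{n+2}$, hence a second monomial of weight $s$. But the leading coefficient of $g_{n+1}$ is $1$.
\end{proof}

\section{Equivalences preserve the gluing object}\label{gluing}

\begin{theorem}\label{key}
Let $X,Y$ be varieties of the same type and let $\Phi\colon\bA_X\to\bA_Y$ be an equivalence. Then $\dim X=\dim Y$, and $\Phi(P_X)\cong\sR^aP_Y[b]$ for some integers $a,b$.
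\end{theorem}

By Lemma~\ref{dg} we may assume that $\Phi$ is a dg equivalence. Put $N=\Phi(P_X)$. An isomorphism $N\cong\sR^aP_Y[b]$ over a field extension descends to $\kk$, because the space of morphisms is then one-dimensional. So we may assume that $\kk$ is algebraically closed, and we may enlarge it when needed.

Let $n=\dim X$ and $m=\dim Y$. Write $A$ and $B$ for the graded algebras of $X$ and $Y$. Since $\Phi$ commutes with Serre functors,
\begin{equation}\label{serre}
\sR_Y\,\Phi\cong\Phi\,\sR_X[m-n].
\end{equation}

\subsection{Positive type}
Here $B_+$ has cohomology only in degree $m$, and $B_j\neq0$ for $j\gg0$. By the bar resolution, $\RHom_B(V(j),W)$ has a finite filtration with quotients
\begin{equation}\label{bar}
\Hom_\kk\bigl(V(j)\otimes B_+[1]^{\otimes q},W\bigr),\qquad q\ge0,
\end{equation}
where the maps preserve weight. Each factor $B_+[1]$ lowers the degree by $m-1\geq1$. By~\eqref{tri} and Lemma~\ref{lift}, the degrees of $\RHom(\sR^jN,N)$ are bounded above uniformly in $j\gg0$.

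The same computation on $X$, with the lift $\kk$, shows that
\begin{equation}\label{top}
\RHom(\sR^jP_X,P_X)\text{ has top degree }1-n\text{ for }j\gg0.
\end{equation}
So~\eqref{serre} gives $m\le n$. By symmetry $m=n$, and~\eqref{top} holds for $N$.

\smallskip\noindent\emph{Step 1: two lifts.}
Let $M^i=M_{\sR^iN}(-i)=(F^i,V^i)$, with cone $W^i$. These are lifts of $N$. The module $V^i$ lives in weights $>i$ and $W^i$ in weights $<i$, and both have bounded degrees. By~\eqref{rot} there are maps $M^i\to M^{i+1}$ with cones in $\mathbf U$, and triangles
$$V^i_{i+1}\otimes B_+(-i-1)\to V^i_{>i+1}\to V^{i+1},\qquad
W^i\to W^{i+1}_{<i}\to W^{i+1}_i\otimes B_+^*(-i).$$
Hence passing from $V^i$ to $V^{i+1}$ creates no cohomology below the bottom degree, and in that degree it only removes the weight $i+1$. So, as $i\to\infty$, the bottom degree of $V^i$ either tends to $+\infty$, or stabilises at a value $v$ with $\rH^v(V^i)$ infinite-dimensional. In the same way the top degree of $W^{-i}$ either tends to $-\infty$, or stabilises at a value $w$ with $\rH^w(W^{-i})$ infinite-dimensional.

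We claim that for large $i$ there are integers $v,w$ such that
\begin{equation}\label{gap}
\rH^{<v}(V^i)=0,\qquad \rH^{>w}(W^{-i})=0,\qquad v-w\ge n.
\end{equation}
Only the case where both degrees stabilise needs proof. Write $F_1=F^i$ and $F_2=F^{-i}$. Consider the map from~\eqref{tri},
\begin{equation}\label{act}
\Ext^{w-v}(F_1,F_2\otimes\omega^j)\to
\bigoplus_{\substack{a+b=j\\ a,b>i}}\Hom\bigl(\rH^v(F_1\otimes\omega^{-a}),\rH^w(F_2\otimes\omega^{b})\bigr).
\end{equation}
Every element of its image commutes with multiplication by pluricanonical sections.

Choose $e>0$ with $\omega^e$ globally generated. The module $\bigoplus_{b>i}\rH^w(F_2\otimes\omega^b)$ is infinite-dimensional and finitely generated over $\mathrm{Sym}\,\rH^0(\omega^e)$. So $\varsigma y\ne0$ for some $\varsigma\in\rH^0(\omega^e)$ and some $y\in\rH^w(F_2\otimes\omega^b)$. For infinitely many $a>i+e$ there is a non-zero $x\in\rH^v(F_1\otimes\omega^{-a})$. An element of the target of~\eqref{act} which sends $x$ to $y$ and has no other component does not commute with $\varsigma$.

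Thus~\eqref{act} fails to be surjective for infinitely many $j$. For such $j$, the complex $\RHom(M^i(j),M^{-i})$ has cohomology in degree $w-v+1$. Now~\eqref{top} gives~\eqref{gap}. Moreover \eqref{tri}, \eqref{top} and~\eqref{gap} imply
\begin{equation}\label{F12}
\Hom(F_1,F_2\otimes\omega^j)=0\qquad\text{for }j\gg0.
\end{equation}

\smallskip\noindent\emph{Step 2: a lift with $F=0$.}
The objects $U(l)$ have no negative Ext groups, only scalar endomorphisms, and no morphisms between different twists. So their extension closure is the heart of a bounded t-structure on $\mathbf U$. Let $C=\Cone(M^{-i}\to M^i)$, and let $M=(F,V)$ be the fibre of $M^i\to\tau^{\ge w}C$. It is a lift of $N$.

The complex $F$ is an iterated extension of $F_1$ and objects $\omega^l[-e]$ with $e\ge w+1$. It is also an iterated extension of $F_2$ and objects $\omega^{l'}[-e']$ with $e'\le w-1$. For $j\gg0$ the groups
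\begin{align*}
\Hom(\omega^l[-e],F_2\otimes\omega^j)&=\rH^e(F_2\otimes\omega^{j-l}),\\
\Hom(F_1,\omega^{l'+j}[-e'])&=\rH^{n+e'}(F_1\otimes\omega^{1-l'-j})^*,\\
\Hom(\omega^l[-e],\omega^{l'+j}[-e'])&=\rH^{e-e'}(\omega^{l'-l+j})
\end{align*}
vanish: the first two by~\eqref{gap}, the third by~\eqref{star} and Serre duality. Together with~\eqref{F12} this gives $\Hom(F,F\otimes\omega^j)=0$. Since $\omega^j$ is globally generated, $F=0$.

\smallskip\noindent\emph{Step 3: conclusion.}
Now $V$ has finite-dimensional total cohomology, and $\RHom(\sR^jN,N)=\RHom_B(V(j),V)$ for $j\gg0$. Let $e$ be the difference between the top and bottom degrees of $V$. In~\eqref{bar} the term $q=0$ vanishes, the term $q=1$ has top degree $e+1-n$, and the other terms have smaller degrees. The differentials increase $q$, so the top degree is $e+1-n$. By~\eqref{top}, $e=0$. As $\Ext^1_B(\kk(l),\kk(l'))=0$, the module $V$ is a sum of objects $\kk(a)[b]$. Since $N$ is indecomposable, Theorem~\ref{key} follows for positive type.

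\subsection{Negative type: Hochschild cohomology}
By Lemma~\ref{tate}(1), for each fixed integer $e$ we have $E^{ej}_j=0$ when $j\gg0$. By~\eqref{serre}, $\Hom(N,\sR^jN)=0$ for $j\gg0$. So $B_j$ acts by zero on $N$, and $N$ is a summand of its tensor product with the Koszul complex on a basis of $B_j$. That product has a lift with $F=0$, so $N\in\bC_Y$. By symmetry, $\Phi$ restricts to a dg equivalence $\bC_X\to\bC_Y$.

Regard these as weight-graded dg categories, with morphism complexes $\bigoplus_j\RHom(F,\sR^jF')$. Suppose first that $m=n$. Then the two graded dg categories are equivalent. Let $Z$ be their common bigraded Hochschild cohomology. The categories are linear over $A$ and $B$ respectively, so there are ring homomorphisms $A\to Z^0\leftarrow B$.

Let $(C,\delta)$ be the minimal complete resolution of $N$ over $B$, and put $\Lambda=\End_B(C)$. Then $\rH(\Lambda)=E$. The cobar construction $\Omega$ on $A^*$ is a cofibrant model of $\RHom_A(\kk,\kk)$, so $\Phi$ gives a map $\Omega\to\Lambda$. This is the same as an element $\tau\in\prod_{l\ge1}A_l\otimes\Lambda^1_{-l}$ such that $D=\delta+\tau$ has square zero.

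\begin{lemma}\label{HH}
The algebra $Z$ is the cohomology of $\cZ=\prod_{l\ge0}A_l\otimes\Lambda$, with differential $[D,-]$. The elements $a\in A$ and $c\in B$ are represented by the central cycles $a\otimes1$ and $1\otimes c$. The map $A_w\to Z$ is injective if $w+1<\min(\sigma_{n+1},d_A+n-1)$.
\end{lemma}
\begin{proof}
A map from a perfect complex to a complex of finite length factors through a perfect complex of finite length, namely its tensor product with a suitable Koszul complex. Hence, up to summands, $\bC_X$ is a dg quotient of the derived category of graded $A$-modules of finite length. The latter is the category of perfect graded $\Omega$-modules. Restriction of bimodules along a dg quotient is fully faithful, so $Z=\mathrm{HH}(\Omega,\Lambda)$. The two-term bimodule resolution of the free algebra $\Omega$ computes this group by the complex $\cZ$. The class of $c$ is the $0$-cochain $1\otimes c$. The class of $a$ comes from $\mathrm{HH}(\Omega)=\mathrm{HH}(A)$, where it is $a\otimes1$.

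Filter $\cZ$ by $l$. The filtration is complete, and its quotients have cohomology $A_l\otimes E$. Under the stated inequality $E^{-1}_j=0$ for $1\le j\le w$. So a null-homotopy of $a\in A_w$ can be moved into $\prod_{l\ge w}A_l\otimes\Lambda$. Then $a\otimes1$ vanishes in $A_w\otimes E$, and $a=0$.
\end{proof}

By symmetry, the last assertion also holds for $B$. In particular, a generator $c\in B$ of least weight $w$ has non-zero class.

Now suppose that $m<n$. The construction of $\cZ$ remains valid if $A_l$ is placed in degree $l(n-m)$. The class of $c$ then lies in a group filtered by subquotients of the spaces $A_l\otimes E^{-w(n-m)}_{w-l}$. These vanish by Lemma~\ref{tate}(1), because $n+w(n-m)>w+1$. This is a contradiction. By symmetry, $m=n$.

\subsection{Del Pezzo surfaces}
Let $n=2$. The following lemma is due to Kuleshov and Orlov~\cite{KO} over $\mathbb C$. We recall their method, which works in any characteristic.

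\begin{lemma}\label{exc}
An exceptional object of rank $1$ on $Y$ is a shift of a line bundle.
\end{lemma}
\begin{proof}
Let $\cH$ be the direct sum of its cohomology sheaves. The spectral sequence computing its self-extensions has three columns. It shows that $\Ext^1(\cH,\cH)=0$ and $\dim\End\cH-\dim\Hom(\cH,\cH\otimes\omega)=1$.

Mukai's lemma~\cite[\S2]{KO} says that a subsheaf $F'$ and the quotient $F''$ of a rigid sheaf are rigid if $\Hom(F',F'')=\Ext^2(F'',F')=0$. A non-zero sheaf of finite length is not rigid. So $\cH$ has no subsheaf of finite length, and its torsion-free quotient is rigid.

The equation of a general curve $I\in|-K_Y|$ is therefore injective on $\cH$, and $\End(\cH|_I)=\kk$. Since $I$ is ample, there is only one non-zero cohomology sheaf, and it has rank one. Its torsion-free quotient is rigid, hence a line bundle. A torsion subsheaf would split off after restriction to $I$, so there is none.
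\end{proof}

Rank and $c_1$ identify $K_0(\bA_X)$ with $\Z\oplus\Pic X$, and
$$\chi\bigl((r,c),(r',c')\bigr)=-rr'-c\cdot c'+r'K\cdot c.$$
The kernel of the antisymmetrisation of $\chi$ is $K^\perp\subset\Pic X$. The class $v=(1,0)$ is orthogonal to this kernel, and $\chi(v,v)=-1$. So $\Phi(v)=(r,c)$ with $c\in\mathbb QK_Y$.

In fact $c\in\Z K_Y$. This is clear if $K_Y$ is primitive. On $\mathbb P^1\times\mathbb P^1$, writing $c=-tK_Y/2$ gives $r^2+4rt+2t^2=1$, so $t$ is even.

Put $e=K_Y^2$ and $\sR^j\Phi(v)=(r_j,-b_jK_Y)$. Riemann--Roch gives $b_{j+1}=b_j+r_j$ and $r_{j+1}=r_j-eb_{j+1}$. Also $r_j^2+er_jb_j+eb_j^2=1$. It follows that $b_{j-1}b_{j+1}=b_j^2-1$. For $j$ minimising $|b_j|$ this forces $b_j=0$ and $r_j=\pm1$. Composing with a power of $\sR$ and a shift, we may assume that $\Phi(v)=v$. Then $\Phi(r,c)=(r,\varphi c)$ for an isometry $\varphi\colon\Pic X\to\Pic Y$ preserving $K$.

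Suppose $X$ is a blow-up of $\mathbb P^2$, with standard basis $H,E_i$. Then $\varphi$ takes this to a standard basis on $Y$. By Lemma~\ref{exc}, $\Phi$ takes $\cO(-2H)$, $\cO(-H)$ and $\cO(E_i-H)$ to shifts of the corresponding line bundles on $Y$. The shifts agree, since these bundles are linked by non-zero morphisms and have no higher extensions in the same direction.

It remains to construct $P_X$ from these bundles. Put $V=\Hom(\cO(-2H),\cO(-H))$. Then $\pr\cO(-3H)$ is the Koszul complex $\Lambda^2V\otimes\cO(-2H)\to V\otimes\cO(-H)$. The sheaf $\cO_{E_i}(-1)$ is the cone of the non-zero map $\cO(-H)\to\cO(E_i-H)$. The spaces $\Ext^1(\cO_{E_i}(-1),\pr\cO(-3H))$ are one-dimensional, and $\pr\omega$ is the universal extension.

For $X=\mathbb P^1\times\mathbb P^1$ use $\cO(-1,-1)$, $\cO(0,-1)$ and $\cO(-1,0)$ instead. Let $V_1,V_2$ be the spaces of maps from the first bundle to the other two. Then $\pr\omega$ is the evaluation complex
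$$V_1\otimes V_2\otimes\cO(-1,-1)\to V_2\otimes\cO(0,-1)\oplus V_1\otimes\cO(-1,0).$$
In both cases $\Phi(P_X)$ is a shift of $P_Y$.

\subsection{Generators and the first relation}
From now on $n\ge3$. Exchanging $X$ and $Y$ if necessary, we assume that $d:=d_B\le d_A$. The numbers $w_i$ and $\sigma_p$ refer to $A$. Call a generator $a_i$ \emph{matched} if there are $c_i\in B$ and $x_i\in\cZ$ with
$$[D,x_i]=c_i-a_i.$$
Then $h_i=[x_i,-]$ is a chain derivation of $\cZ$. It also acts on the quotients $\cZ_l=\cZ/A_{>l}\cZ$.

Suppose that $l+w_i<d_A$. Then $\partial/\partial a_i$ is a well-defined derivation $A\to A/A_{>l}$. Put $\xi_i=-\partial\tau/\partial a_i\in\cZ_l$. Differentiating $D^2=0$ shows that $\xi_i$ is a cycle. Differentiating the equation for $x_j$ gives
\begin{equation}\label{cliff}
h_j(\xi_i)\sim1\quad\text{if }i=j,\qquad h_j(\xi_i)\sim0\quad\text{if }i\ne j.
\end{equation}

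\begin{lemma}\label{ann}
Let $\nu\in\{0,1\}$, $p=n+\nu$ and $1\le w\le d-1+\nu$. Put $l_0=w+1-\sigma_p$.
\begin{enumerate}
\item $E^{-\nu}_{w-l}=0$ whenever $l\geq0$ and $l_0<l<w$.
\item Suppose that $a_1,\dots,a_{p+1}$ are matched and $w_{p+1}\le\sigma_p-2$. For $0\le l\le l_0$, a class in $\rH^{-\nu}(\cZ_l)_w$ that is killed by $h_1,\dots,h_{p+1}$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma~\ref{tate}(1).

For (2), by induction on $l$ we may represent the class by a cycle $z\in A_l\otimes\Lambda$. We have $l+w_{p+1}\le w-1<d$, so $\xi_1,\dots,\xi_{p+1}$ are defined in $\cZ_l$. By~\eqref{cliff},
$$z\sim h_{p+1}\cdots h_1(\xi_1\cdots\xi_{p+1}z).$$
The product in brackets is a cycle in $A_l\otimes\Lambda^{n+1}_{-e}$, where $e=\sigma_{p+1}+l-w\le w_{p+1}+1$. Thus $e<\sigma_{n+1}$ and $e\le d$. So $E^{n+1}_{-e}=0$ by Lemma~\ref{tate}(1), and the product is a boundary.
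\end{proof}

\begin{lemma}\label{match}
For $0<w<d$, the spaces $A_w$ and $B_w$ have the same image in $Z$. If $B$ is not a hypersurface ring, then the generators $a_1,\dots,a_r$ of $A$ of weight $<d$ are matched with minimal generators $c_1,\dots,c_r$ of $B$. These are all the generators of $B$ of weight $<d$, and $w_i<s_A$ for $i\le r$.
\end{lemma}
\begin{proof}
Suppose that the images agree in weights $<w$, where $w\le d$. Put $e=\min(w,s_A,s_B)$. By Lemma~\ref{HH}, $A$ and $B$ are multiplicatively identified in weights $<e$. The first $n+1$ generators of $A$ have weights $<s_A$, and similarly for $B$. So either $e=w$ or $e=s_A=s_B$. Hence the generators of weight $<\min(w,s_A)$ are matched.

Now let $w<d$ and $c\in B_w$. We claim that $c$ is a boundary in $\cZ_{w-1}$. If $w+1<\sigma_n$, this follows from Lemma~\ref{ann}(1). Otherwise $d_A\ge\sigma_n$, and Lemma~\ref{num}(1) gives $w_{n+1}\le\sigma_n-2<w$. So $a_1,\dots,a_{n+1}$ are matched. As $c$ is central, the $h_i$ kill it, and both parts of Lemma~\ref{ann} together prove the claim. Since $E^0_0=\kk$ and $E^0_j=0$ for $j<0$, the cycle $c$ is homotopic to an element of $A_w$. The opposite inclusion is symmetric, and the first assertion follows by induction.

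If $A$ is a hypersurface ring, then $P_Y$ is periodic, so $B$ is one too by Lemma~\ref{tate}(2). Hence in the second assertion neither ring is a hypersurface ring. That assertion now follows from the first paragraph with $w=d$, together with Lemma~\ref{num}(2) for $A$ and $B$.
\end{proof}

Suppose that $B$ is a hypersurface ring. All its generators have weight $<d$, so they act by zero on $N$. Hence $N$ is a summand of $N\otimes_BQ$, where $Q$ is the Koszul dg algebra on these generators. The algebra $Q$ is quasi-isomorphic to an exterior algebra on one generator. By Koszul duality with a polynomial ring in one variable, a graded dg $Q$-module with finite-dimensional cohomology is a sum of objects $\kk(a)[b]$ and a perfect module. Perfect $Q$-modules are perfect over $B$. So $N\cong\kk(a)[b]$, as required.

From now on neither $A$ nor $B$ is a hypersurface ring. Choose a non-zero polynomial $f$ of weight $d$ with $f(c_1,\dots,c_r)=0$, and write
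$$f(c)-f(a)=\sum_if_i(a,c)(c_i-a_i)$$
as an identity of polynomials. Let $Q=B\langle e_1,\dots,e_r\rangle$ be the Koszul dg algebra with $\delta e_i=c_i$. Then $\eps=\sum f_i(0,c)e_i$ is a cycle in $Q$ of bidegree $(-1,d)$, and $\eps^2=0$.

We use the same letters $x_i,\xi_i$ for their images in $\cZ_0=\Lambda$. Put $T=C/B_+C$. Since $C$ is minimal, homotopic maps agree on $T$.

\begin{lemma}\label{rel}
There are a cycle $u\in\Lambda^2_{-d}$ and an element $x\in\End_Q(C\otimes_BQ)$ such that $[x_i,u]\sim0$ for all $i$, $[\delta,x]=\eps$, and $[x,u]=1$ on $T$.
\end{lemma}
\begin{proof}
Put $z=\sum f_i(a,c)x_i\in\cZ^{-1}_d$. Then $[D,z]=-f(a)$, so $z$ is a cycle in $\cZ_{d-1}$. We claim that it is a boundary there.

If $d<s_A$, this is Lemma~\ref{ann}(1). Otherwise, by Lemma~\ref{num}(2), $a_1,\dots,a_{n+2}$ are matched and $w_{n+2}\le\sigma_{n+1}-2$. Each $[x_i,x_j]$ is a cycle, so
$$h_i(z)\sim\sum_jf_j(a,a)[x_i,x_j].$$
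The right side vanishes in $\cZ_{d-s_A}$, because $f_j(a,a)$ has weight $d-w_j>d-s_A$. So Lemma~\ref{ann} applies. Write $z=[D,y]$ in $\cZ_{d-1}$, and let $y_0\in\Lambda$ be the image of $y$.

Let $S\to A$ be the minimal polynomial presentation, and let $\{f_\alpha\}$ be a basis of the relations of weight $d$. Lift $D$, $x_i$ and $y$ to $S/S_{>d}$, marking lifts by a tilde. Then
$$\tilde D^2=\sum f_\alpha u_\alpha,\qquad[\tilde D,\tilde x_i]=c_i-\tilde a_i+\sum f_\alpha y_{i\alpha}$$
for some $u_\alpha,y_{i\alpha}\in\Lambda$. The $u_\alpha$ are Eisenbud operators~\cite{Ei}. Taking brackets with $\tilde D$ shows that they are cycles and that $[x_i,u_\alpha]\sim0$.

Now reduce modulo $B_+$, so that $\tilde D$ has coefficients in $S_+$. The element $\tilde z=\sum f_i(\tilde a,0)\tilde x_i$ satisfies $[\tilde D,\tilde z]=-f(\tilde a)$, and $\tilde z\equiv[\tilde D,\tilde y]$ modulo $S_d$. Therefore
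$$f(\tilde a)=-[\tilde D^2,\tilde y]=\sum f_\alpha[y_0,u_\alpha]\qquad\text{on }T.$$
Since $f(\tilde a)\ne0$, some linear combination $u$ of the $u_\alpha$ satisfies $[y_0,u]=1$ on $T$.

Write $f_i(0,c)=\sum_jf_{ij}c_j$ with $f_{ij}\in B$. The elements $\eta_i=e_i-x_i$ are cycles. So $x=y_0+\sum f_{ij}x_j\eta_i$ satisfies $[\delta,x]=\eps$. On $T$ the operator $u$ commutes with all $x_i$ and $\eta_i$, so $[x,u]=1$ there.
\end{proof}

\begin{lemma}\label{red}
The dg $Q$-module $C\otimes_BQ$ has a direct summand $\bar C$ which is homotopy equivalent to $C$ over $B$ and has the following properties. Here $\bar E=\rH(\End_Q\bar C)$.
\begin{enumerate}
\item $\bar E^0_0=\kk$ and $\bar E^1_0=\bar E^{-1}_d=0$.
\item There are a cycle $u$ of bidegree $(2,-d)$ and an endomorphism $x$ of $\bar C$ with $[\delta,x]=\eps$ and $[x,u]\sim1$.
\item If $\phi\in\bar E$ has positive weight, then $\phi u^q=0$ for $q\gg0$.
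\end{enumerate}
\end{lemma}
\begin{proof}
The ordered products $\eta_I$, for $I\subset\{1,\dots,r\}$, identify $C\otimes Q$ over $B$ with a direct sum of shifted twists of $C$. So a chain endomorphism of $C\otimes Q$ has a matrix with entries in $E$. By Lemma~\ref{tate}(2), the elements of non-zero bidegree span an ideal of $E$ with quotient $\kk$. Reducing modulo this ideal gives the \emph{scalar matrix} of the endomorphism.

By~\eqref{cliff}, the scalar matrix of $\xi_i$ is contraction with the $i$-th basis vector, up to sign. The scalar matrix of the operator $u$ of Lemma~\ref{rel} is zero, since $u$ commutes with the $\eta_i$ up to homotopy. The scalar matrix of $\pi_0=\xi_r\cdots\xi_1\eta_1\cdots\eta_r$ is, up to sign, the projection onto $\eta_\emptyset$.

The module $C\otimes Q$ is finite-dimensional in each bidegree. Let $\bar C$ be the Fitting summand on which $\pi_0$ is invertible, and let $\pi$ be the projection onto it. On the complement $\pi_0$ is locally nilpotent. It is then nilpotent up to homotopy, because a map of complete resolutions is determined by its effect on one finitely generated syzygy module. So the scalar matrix of $\pi$ is the projection onto $\eta_\emptyset$. By the Krull--Schmidt property, $C\to C\otimes Q\to\bar C$ is a homotopy equivalence over $B$.

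The complex $\End_Q\bar C$ is a summand of $\Hom_Q(C\otimes Q,\bar C)=\Hom_B(C,\bar C)$. So restriction of scalars embeds $\bar E$ in $E$ as a subalgebra. By Lemma~\ref{tate}(1), $\bar E^0_0=\kk$ and $\bar E^1_0=0$.

The action of $e_i$ on $\bar C$ is a null-homotopy of $c_i$. It agrees with $x_i$ up to homotopy, because $w_i<s_A$ implies $E^{-1}_{w_i}=0$. Hence the $h_i$ kill $\bar E$. Lemma~\ref{ann} with $l=0$ now gives $\bar E^{-1}_d=0$; its hypotheses were checked in the proof of Lemma~\ref{rel}.

For (2), take $\pi x\pi$ and $\pi u\pi$. Their commutator differs from $\pi[x,u]\pi$ by the terms $\pi x(1-\pi)u\pi$ and $\pi u(1-\pi)x\pi$. As $\eps$ is central, $\pi x(1-\pi)$ and $(1-\pi)x\pi$ are chain maps. So both terms have zero scalar matrix and vanish in $\bar E^0_0=\kk$. The cycle $\pi[x,u]\pi$ is the identity on $\bar C/Q_+\bar C$, so its class is $1$. Finally, (3) follows from Lemma~\ref{tate}(3).
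\end{proof}

\subsection{End of the proof}
We keep the notation of Lemma~\ref{red}, and put $\bar T=\bar C/Q_+\bar C$. This space is finite-dimensional in each degree.

We use the following identity twice. Let $\delta'$ be a differential, $\beta$ a scalar, and $u',u''$ even cycles with $u'-u''=[\delta',y]$. Put $\rho=1+\beta\eps y$. Since $\eps^2=0$, direct expansion gives
\begin{equation}\label{gauge}
\begin{aligned}
\rho^{-1}(\delta'+\beta\eps u')\rho&=\delta'+\beta\eps u'',\\
\rho^{-1}u'\rho&=u''+[\delta'+\beta\eps u'',\,y-\beta\eps y^2].
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 1: a trivial deformation.}
Put $\delta_\lambda=\delta+\lambda\eps u$, so that $\delta_\lambda^2=0$. Since $\bar E^1_0=0$, there is an automorphism $g=1+O(\lambda)$ over $\kk[[\lambda]]$ with $g\delta g^{-1}=\delta_\lambda$. Equivalently, $[\delta,g]=-\lambda\eps ug$. Then $u'=g^{-1}ug$ and $\eps g$ are $\delta$-cycles.

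Since $\bar E^{-1}_d=0$, we have $\lambda\eps g=[\delta,\zeta]$ for some $\zeta=\lambda x+O(\lambda^2)$. Both $g+u\zeta$ and $g+\zeta u'$ are $\delta$-cycles of bidegree $(0,0)$. Hence
\begin{equation}\label{scal}
g+u\zeta\sim\alpha,\qquad g+\zeta u'\sim\mu\alpha
\end{equation}
for units $\alpha,\mu\in\kk[[\lambda]]$. Subtracting and using $[x,u]\sim1$, we get $\mu=1+\lambda+O(\lambda^2)$. In particular $\mu$ is not a root of unity. The equality $u(g+\zeta u')=(g+u\zeta)u'$ shows that $u'\sim\mu u$.

\smallskip\noindent\emph{Step 2: a grading.}
Extend scalars to an algebraic closure of $\kk((\lambda))$. Put $\kappa=\lambda\mu/(\mu-1)$, so that $(\kappa-\lambda)\mu=\kappa$. We have $g^{-1}\delta_\kappa g=\delta+(\kappa-\lambda)\eps u'$. By~\eqref{gauge} there is an automorphism $g'=g\rho$ which commutes with $\delta_\kappa$ and satisfies $g'^{-1}ug'\sim\mu u$ with respect to $\delta_\kappa$. On $\bar T$ it equals $g$.

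Decompose $\bar C=\bigoplus\bar C_\beta$ into generalised eigenspaces of $g'$. These are $Q$-submodules stable under $\delta_\kappa$. Let $v$ be the sum of the components $\bar C_\beta\to\bar C_{\beta/\mu}$ of $u$. The operator $\phi\mapsto g'^{-1}\phi g'-\mu\phi$ is bijective on the complex of endomorphisms that have no such components. So $u\sim v$ with respect to $\delta_\kappa$. Applying~\eqref{gauge} with $\delta'=\delta_\kappa$, we may assume that
$$u=v,\qquad\delta=\delta_\kappa-\kappa\eps v.$$

On $\bar T$, the relations~\eqref{scal} read $u\zeta=\alpha-g$ and $\mu\zeta u=\mu\alpha-g$. So $u\colon\bar T_\beta\to\bar T_{\beta/\mu}$ is bijective unless $\beta=\mu\alpha$. By Nakayama's lemma the same holds on $\bar C$.

Put $C^{(p)}=\bar C_{\alpha\mu^{-p}}$ for $p\in\Z$. The sum of the other eigenspaces is a direct summand of $(\bar C,\delta)$ on which $u$ is invertible. By Lemma~\ref{red}(3) it is contractible, and by minimality it is zero. Thus $\bar C=\bigoplus_pC^{(p)}$, and $u\colon C^{(p)}\to C^{(p+1)}$ is an isomorphism for $p\ne-1$.

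\smallskip\noindent\emph{Step 3: a module representing $N$.}
Consider the subcomplex $C'=\bigoplus_{p\ge0}C^{(p)}$ and the quotient $L=\bar C/C'$. The map $u$ has degree $2$ and $\bar T$ is finite-dimensional in each degree. So $C^{(0)}$ is bounded below and $C^{(-1)}$ is bounded above. Hence $C'$ is bounded below and $L$ is bounded above. It follows that $L$ has finitely generated total cohomology, and that $\bar C\to L$ is a complete resolution. Therefore $L$ represents $N$.

Let $Q'=Q\langle t\rangle$ be the divided power extension with $\delta t=-\kappa\eps$. Identifying $u^{-q}C^{(-1)}$ with $C^{(-1)}t^{(q)}$, we obtain $L=C^{(-1)}\otimes_QQ'$. There is an exact sequence, split as graded modules,
$$0\to C^{(-1)}\to L\xrightarrow{\ u\ }L(-d)[2]\to0.$$
The restriction map $\End_QL\to\Hom_Q(C^{(-1)},L)$ has a section, given by $Q'$-linear extension. So right multiplication by $u$ is injective on $\rH(\End_QL)$.

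On the other hand, consider the maps
$$\End_QL\to\Hom_Q(\bar C,L)\leftarrow\End_Q\bar C.$$
The first is injective, and its cokernel $\Hom_Q(C',L)$ vanishes in large degrees. The second is surjective, and its kernel is a summand of $\Hom_B(C,C')$. That complex is acyclic, because $C$ is totally acyclic and $C'$ is a bounded below complex of free modules. So we get a $u$-linear map $\rH(\End_QL)\to\bar E$ which is bijective in large degrees. By Lemma~\ref{red}(3), classes of positive weight in $\rH(\End_QL)$ are killed by powers of $u$. Hence there are none.

In particular $B_+$ annihilates $\rH(L)$, which is therefore finite-dimensional. Let $j_0$ and $j_1$ be its least and greatest weights. The complexes $L/L_{>j_0}$ and $L_{\ge j_1}$ are quasi-isomorphic to sums of shifts of $\kk(-j_0)$ and of $\kk(-j_1)$ respectively. So there is a composite
$$L\to L/L_{>j_0}\to L_{\ge j_1}\to L$$
in the derived category of $Q$ which has weight $j_1-j_0$ and is non-zero on cohomology. Since $L$ is semi-free over $Q$, this is a non-zero class in $\rH(\End_QL)$. Hence $j_0=j_1$, and $L$ is a sum of shifts of $\kk(-j_0)$. As $N$ is indecomposable, $N\cong\kk(-j_0)[b]$. This completes the proof of Theorem~\ref{key}.\qed

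\section{Main results}\label{main}

\subsection{Extension of equivalences}

\begin{proof}[Proof of Theorem~\ref{thC}]
Given $\Phi$, take $\Phi'$ as in Lemma~\ref{dg}. By Theorem~\ref{key} there is $\gamma=\sR^a[b]$ with $\gamma^{-1}\Phi'(P_X)\cong P_Y$. So $\gamma^{-1}\Phi'$ identifies the two gluing modules. It therefore extends to a dg equivalence
$$\tilde\Phi\colon\Perf X\to\Perf Y,\qquad\tilde\Phi(\cO_X)\cong\cO_Y.$$
This equivalence commutes with Serre functors, and hence with $-\otimes\omega$. So it identifies the rings $\bigoplus_j\Hom(\cO,\omega^{\pm j})$. The converse implication is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
The ring isomorphism just obtained defines $f\colon X\to Y$ such that $\tilde\Phi$ and $f_*$ are isomorphic on the full subcategory of powers of $\omega$. These powers contain an ample sequence. An isomorphism between two equivalences on an ample sequence extends to all perfect complexes; see \cite[Appendix]{BO} and \cite[Appendix B]{LO}. Thus $\Phi'\cong\gamma f_*$, and $\gamma$ is a shift of a power of $\sS$. If $\Phi$ comes from a dg functor, we may take $\Phi'=\Phi$.
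\end{proof}

\subsection{Canonical and equivariant reconstruction}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $\Sigma_X=\{(a,b)\in\Z^2\mid\sR^aP_X[b]\cong P_X\}$. For positive type $\Sigma_X=0$, because by~\eqref{bar} the dimension of $\RHom(\sR^jP_X,P_X)$ is unbounded. For negative type $\bA_X=\bC_X$, and Lemma~\ref{tate}(2) gives $\Sigma_X=0$ unless $A$ is a hypersurface ring.

For a hypersurface ring we have $\sR^{d_A}\cong[2]$. The group $\Sigma_X$ contains no non-zero element $(a,0)$, since $E^0$ is finite-dimensional. So it is generated by $(d_A,-2)$ or by $(d_A/2,-1)$.

In the last case, let $\Gamma_X$ be the group of powers of $\sR$. In all other cases, let it be the group of isomorphism classes of the functors $\sR^a[b]$. Then $\Gamma_X$ acts simply transitively on the isomorphism classes of the objects $\sR^aP_X[b]$. By Theorem~\ref{key}, an equivalence $\bA_X\to\bA_Y$ forces $\Sigma_X=\Sigma_Y$. It therefore identifies $\Gamma_X$ with $\Gamma_Y$ and commutes with this group.

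Let $\Phi\colon\bA_X\to\bA_Y$ be a semilinear equivalence. It becomes linear after twisting the $\kk$-structure of $Y$, so the preceding results apply. There is a unique $\gamma\in\Gamma_Y$ with $\Phi(P_X)\cong\gamma P_Y$. By Lemma~\ref{dg} and the proof of Theorem~\ref{thB}, there is an isomorphism $f\colon X\to Y$ with
\begin{equation}\label{psi}
\Phi|_{\cL_X}\cong\gamma f_*|_{\cL_X}.
\end{equation}
This $f$ is unique. Indeed, an automorphism whose direct image is isomorphic to the identity on $\cL_X$ is $\kk$-linear and acts by a scalar on each $\rH^0(L^j)$, so it is trivial.

Put $\Psi(\Phi)=f$. Clearly $\Psi(f_*)=f$. Equivalences commute with $\Gamma$, and $f_*$ takes $\cL_X$ to $\cL_Y$ up to isomorphism. So~\eqref{psi} gives $\Psi(\Phi_2\Phi_1)=\Psi(\Phi_2)\Psi(\Phi_1)$. Also $f$ is $\kk$-linear if $\Phi$ is.

Equivariance now follows as in~\cite{El}. If $\Phi$ is $G$-equivariant, then $g_*\Phi\cong\Phi g_*$ for every $g\in G$. Applying $\Psi$ gives $gf=fg$.
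\end{proof}

\begin{remark}\label{SB}
Degree $9$ has to be excluded. Let $X$ be a Severi--Brauer surface, $X^\vee$ its dual, and $I\subset X\times X^\vee$ the incidence divisor. Over $\bar\kk$, the kernel $\cO_I(-I)[1]$ takes the exceptional pair $(\cO(-1),\Omega^1(1))$ to $(\cO(-2),\cO(-1))$.

The cone of a non-zero map between the members of the first pair is the ideal sheaf of a point. It goes to the indecomposable sheaf $\cO_\ell(-1)$ on the dual line $\ell$. So the functor is bijective on the three-dimensional spaces of morphisms, and $\bA_X\simeq\bA_{X^\vee}$ over $\kk$.

If $X$ is non-split, then $X$ and $X^\vee$ have different Brauer classes, and so are not isomorphic. By reconstruction from the anticanonical ring, no equivalence $\Perf X\to\Perf X^\vee$ preserves the structure sheaf.
\end{remark}

\end{document}
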